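\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{boxedminipage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\prob}{\textsc{Edge Editing to a $\lambda$-Edge-Connected Graph of Given Degrees}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Editing to a Highly Edge-Connected Graph of Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edge editing problems ask whether a few additions and deletions of edges can give a graph a desired property. We study the problem of turning an $n$-vertex graph, by at most $k$ such edits, into a simple $\lambda$-edge-connected graph in which every vertex has a prescribed degree. For $\lambda=1$, Golovach asked whether this is fixed-parameter tractable in $k$ alone, and Fomin, Golovach, Panolan and Saurabh proved that it is. We prove it for all $\lambda$ at once. We give a deterministic algorithm with running time $2^{O(k\log k)}n^{O(1)}$, where $\lambda$ and the degrees are unrestricted parts of the input. To our knowledge, fixed-parameter tractability in $k$ was not known for any fixed $\lambda\geq 2$. Under the Exponential Time Hypothesis, the exponent cannot be lowered to $o(k)$.
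\end{abstract}

\section{Introduction}
In a graph editing problem one looks for the fewest changes that give a graph a required property; see the survey~\cite{CDFG}. Prescribed degrees and high edge-connectivity are two classical requirements, and each is well understood on its own.

The parameterized study of degree constraints began with Moser and Thilikos~\cite{MT} and Mathieson and Szeider~\cite{MS}. If only edges are edited, the closest graph with given degrees can be found in polynomial time~\cite{MS}. Making a graph $\lambda$-edge-connected by adding the fewest edges is also polynomial if parallel edges are allowed~\cite{WN,Frank}. It is NP-hard if the graph has to stay simple and $\lambda$ is part of the input~\cite{BJ}. Following work of Marx and V\'egh~\cite{MV} and others, Korhonen and Thorup~\cite{KT} showed that augmentation by at most $k$ edges from a given list can be solved in time $2^{O(k\log k)}n^{O(1)}$ for arbitrary $\lambda$.

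The combination of the two requirements goes back to Edmonds~\cite{Edmonds}, who characterized the degree sequences with a $\lambda$-edge-connected realization. Shook~\cite{Shook} bounded the number of edges that have to be changed to reach one. We want the realization closest to a given graph.
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\prob\\
\begin{tabular}{r l}
\textit{Instance:} & A graph $G$, integers $\lambda\geq1$ and $k\geq 0$, and $\delta\colon V(G)\to\mathbb{N}$.\\
\textit{Parameter:} & $k$.\\
\textit{Question:} & Can at most $k$ edge deletions and additions turn $G$ into a\\
& simple $\lambda$-edge-connected graph in which each $v$ has degree $\delta(v)$?
\end{tabular}
\end{boxedminipage}
\end{center}
Golovach~\cite{Golovach} introduced the case $\lambda=1$. He gave a kernel polynomial in $k+\max\delta$ and an FPT algorithm in $k$ for regular targets, and asked about general targets. Fomin, Golovach, Panolan and Saurabh~\cite{FGPS} answered with an algorithm running in time $2^{O(k)}n^{O(1)}$.

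The case $\lambda=1$ is special. No edge joins two components, so the ends of added edges can be exchanged freely between components. For $\lambda\geq2$, such an exchange may be blocked by an edge that already crosses a small cut. Augmentation algorithms do not apply either: the degree constraints force deletions, and these can create new small cuts anywhere in the graph.

We show in Section~\ref{sec:alg} that the problem can be solved in time $2^{O(k\log k)}n^{O(1)}$ for arbitrary $\lambda$ and $\delta$. The algorithm branches over a small family of partial solutions, which is constructed in Section~\ref{sec:small} for $\lambda=O(k)$ and in Section~\ref{sec:large} for larger $\lambda$. Both constructions rest on one idea. We relax a solution by keeping its deleted edges in the graph and routing its added edges through them. In the relaxation no cut is smaller than in $G$, which lets us move the edits to a few precomputed places. Most of the work goes into returning to a simple graph at no extra cost.

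Several ingredients come from earlier work. Alternating trails were used for this problem in~\cite{Golovach}, and color coding~\cite{AYZ} in~\cite{FGPS}. Lemma~\ref{lem:hit} uses the same uncrossing as~\cite{KT}, and Lemma~\ref{lem:danger} is a standard splitting-off argument~\cite{Frank}. The facts about near-minimum cuts in Section~\ref{sec:near} are in the spirit of~\cite{Benczur,KaT}.

\section{Basic definitions and preliminaries}

\noindent{\bf Graphs.}
The input and output graphs are simple. Auxiliary multigraphs may have loops and parallel edges. We write $V=V(G)$ and $n=|V|$. The neighborhoods $N(v)$ and $N[v]$ refer to $G$ unless a subscript says otherwise. The symbol $\bot$ is a dummy vertex with $N[\bot]=\emptyset$. We denote by $d_H(X)$ the number of edges of $H$ leaving $X$ and by $e_H(X,Y)$ the number between disjoint sets $X,Y$, and we omit the subscript $G$.

A set $X$ \emph{splits} $K$ if $K\cap X$ and $K\setminus X$ are nonempty. It \emph{separates} $A$ from $B$ if one of them lies in $X$ and the other in its complement. We put $[x,y]_X=1$ if $X$ separates $x$ from $y$, and $[x,y]_X=0$ otherwise. If $X$ does not split $K$, then $[x,K]_X$ is the common value of $[x,y]_X$ for $y\in K$. In a family of sets, a vertex is \emph{private} to a member if it lies in no other member.

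The following hold in every multigraph, as one checks edge by edge. In~(\ref{eq:three}), $X_i^*$ is the set of private vertices of $X_i$ and $X^*=X_1\cap X_2\cap X_3$.
\begin{align}
d(X)+d(Y)&\geq d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&= d(X\setminus Y)+d(Y\setminus X)+2e(X\cap Y,\overline{X\cup Y}),\label{eq:pos}\\
\textstyle\sum_{i=1}^3 d(X_i)&\geq d(X^*)+\textstyle\sum_{i=1}^3 d(X_i^*)+2e(X^*,\overline{X_1\cup X_2\cup X_3}).\label{eq:three}
\end{align}
To \emph{split off} a vertex $s$ is to pair its edges, replace each pair $sx,sy$ by an edge $xy$, and delete $s$.

\begin{proposition}[Mader~\cite{Mader}, see also~\cite{Frank}]\label{prop:mader}
In a 2-edge-connected multigraph, a loopless vertex of even degree can be split off so that the maximum number of edge-disjoint paths between any two other vertices is unchanged.
\end{proposition}

\noindent{\bf Parameterized complexity.}
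A problem is \emph{fixed-parameter tractable} (FPT) if it has an algorithm with running time $f(k)n^{O(1)}$ for a computable $f$.

\para{Solutions.}
A \emph{solution} is a set $S$ of at most $k$ pairs of vertices such that $G\triangle S$ is $\lambda$-edge-connected and has degrees $\delta$. It is \emph{minimum} if it has the fewest pairs. Let $Z=\{v\mid d(v)\neq\delta(v)\}$.

An \emph{alternating trail} is a sequence $P=x_0,\ldots,x_m$ whose pairs $x_{i-1}x_i$ are distinct and are alternately edges and non-edges of $G$. We call these pairs \emph{deleted} and \emph{added}, and identify $P$ with its set of pairs. The trail is \emph{closed}, and is read cyclically, if $x_0=x_m$ and $m$ is even. Otherwise it is \emph{open}.

Pairing deleted with added pairs at each vertex partitions a solution $S$ into alternating trails such that the open ones end in $Z$~\cite[Lemma~1]{Golovach}. We call them the \emph{trails of $S$}. If $S$ deletes no edge at $Z$, then its open trails start and end with added pairs, and vertices of $Z$ occur only as their ends.

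The \emph{effect} $\Delta_P(X)$ of $P$ on $X$ is the number of its added pairs leaving $X$ minus the number of its deleted pairs leaving $X$. Thus $d_{G\triangle S}(X)$ is $d(X)$ plus the effects of the trails of $S$. A vertex is \emph{new} if it is in no pair of the solution at hand. At most $2k$ vertices are not new.

\para{Hardness.}
Take $\lambda=2$, $\delta\equiv2$ and $k=|E(G)|-n$. As observed in~\cite{Golovach}, the solutions then correspond to the Hamiltonian cycles of $G$. So the problem is NP-hard, and by~\cite{IPZ} it has no $2^{o(k)}n^{O(1)}$-time algorithm under the Exponential Time Hypothesis.

\section{FPT algorithm for arbitrary edge-connectivity}\label{sec:alg}
This section proves our main theorem, using two constructions that are deferred to the next sections.

\begin{theorem}\label{thm:main}
\prob{} can be solved deterministically in time $2^{O(k\log k)}n^{O(1)}$.
\end{theorem}

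By~\cite{FGPS} we may assume $\lambda\geq2$. We also assume that $n\geq2$, that $k\geq1$, and that the empty set is not a solution. We answer NO unless $\delta(v)\geq\lambda$ for all $v$, $|Z|\leq2k$, and $G$ is $(\lambda-k)$-edge-connected.

\subsection{Technical lemmas}
We say that $\lambda$ is \emph{small} if $\lambda<1000k$, and \emph{large} otherwise. A nonempty set $X\subsetneq V$ is \emph{deficient} if $d(X)<\lambda$. It is \emph{critical} if $d(X)<\lambda+k$ and, in case $\lambda$ is large, also $2\leq|X|\leq n-2$. The complement of a critical set is critical. A \emph{class} is a maximal set of vertices that no critical set splits. A multigraph $H$ on $V$ is \emph{safe} if $d_H(X)\geq\lambda$ for all critical $X$.

A set $S$ of at most $k$ pairs that produces the degrees $\delta$ is a solution if and only if $G\triangle S$ is safe. Accordingly, a relation between effects and brackets that names no set $X$ is asserted for all critical $X$.

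We often replace a segment of a trail of a minimum solution by another alternating trail. Suppose that the latter is not longer, has the same ends and the same types of first and last pair, and avoids the remaining pairs of the solution. Then the result is a minimum solution whenever it is safe, and in particular whenever the effect does not decrease.

\begin{lemma}\label{lem:K}
Let $P$ be an alternating trail from $a$ to $b$, and let $K$ be a set meeting all its deleted pairs. Put $\varepsilon_a=1$ if the first pair is added and $\varepsilon_a=-1$ otherwise, and define $\varepsilon_b$ likewise for the last pair. If $X$ does not split $K$, then
\[\Delta_P(X)\leq\varepsilon_a[a,K]_X+\varepsilon_b[b,K]_X,\]
with equality if $K$ meets all pairs of $P$. In particular, no class meets all deleted pairs of a closed trail of a minimum solution.
\end{lemma}
\begin{proof}
We have $[x,y]_X\leq[x,K]_X+[y,K]_X$, with equality if $x$ or $y$ is in $K$. When we sum these with signs along $P$, the inner vertices cancel. For a closed trail the bound is $0$, so the trail could be removed from the solution.
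\end{proof}

\begin{lemma}\label{lem:hit}
Given $U\subseteq V$, in polynomial time we can either answer NO or find $U'\subseteq U$ with $|U'|\leq2k$ that meets every deficient set meeting $U$.
\end{lemma}
\begin{proof}
The hitting property can be tested by minimum cut computations, so we can find a minimal $U'$ with this property. Each $u\in U'$ has a deficient set $X_u$ with $X_u\cap U'=\{u\}$. Choose it as small as possible. If $X_u$ and $X_v$ intersect for $u\neq v$, then by~(\ref{eq:pos}) one of $X_u\setminus X_v$ and $X_v\setminus X_u$ is deficient, against this choice. So the sets are disjoint. A solution adds a pair leaving each of them, so we answer NO if $|U'|>2k$.
\end{proof}

Let $\rho=2k\log_2n$. A \emph{move} is a nonempty set of at most $k$ pairs. A family of moves is \emph{thin} if it has $\rho^{O(\ell)}$ members of size $\ell$ for every $\ell$. It is \emph{complete} if some minimum solution contains one of its members. A union of $\rho^{O(1)}$ thin families is thin. Every family below is computed in time $\rho^{O(k)}n^{O(1)}$.

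By~\cite{NSS} we can construct $\rho^{O(1)}$ functions $h\colon V\to\{1,\ldots,4k^2\}$ such that every set of at most $2k$ vertices is mapped injectively by one of them. A \emph{signature} of length $\ell\leq k$ consists of such an $h$, a type (added or deleted), and values $c_0,\ldots,c_\ell$ for which the sets $\{c_{i-1},c_i\}$ are distinct and have two elements. A trail $x_0,\ldots,x_\ell$ has this signature if its first pair has this type and $h(x_i)=c_i$ for all $i$.

Given a solution $S$, fix an $h$ that is injective on the vertices of its pairs. Each segment $P$ of a trail of $S$ has a signature with this $h$. A \emph{copy} of $P$ is an alternating trail with that signature. By injectivity, a copy of $P$ contains no pair of $S\setminus P$.

To \emph{sample} a set of trails is to take one member for each signature that has one. A sample is thin. Every set that we sample is defined by polynomial-time tests on at most three consecutive vertices, where the tests may depend on the position. So a member with a given signature can be found by dynamic programming.

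\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:small} and~\ref{thm:large} below either answer NO correctly or give a thin family $\M$ that is complete if a solution exists. For each $M\in\M$ we recurse on $G\triangle M$ with the budget $k-|M|$. If some branch succeeds, then a solution exists. The converse follows from completeness.

For an absolute constant $\gamma$, a node has at most $\rho^{\gamma\ell}$ children whose budget is smaller by $\ell$. By induction the search tree has at most $(3\rho^\gamma)^k$ nodes. The total time is $\rho^{O(k)}n^{O(1)}$. This is $2^{O(k\log k)}n^{O(1)}$, since $(\log_2 n)^{t}\leq t^{O(t)}+n$ for $t\geq2$.
\end{proof}

\section{Branching for small edge-connectivity}\label{sec:small}
Here we treat the case $2\leq\lambda<1000k$.

\begin{theorem}\label{thm:small}
If $\lambda$ is small, then in time $\rho^{O(k)}n^{O(1)}$ we can answer NO or compute a thin family of moves that is complete whenever a solution exists.
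\end{theorem}

We use two facts throughout. First, there are fewer than $\lambda+k$ edge-disjoint paths in $G$ from a class to a vertex outside it. Second, a safe multigraph that lacks at most $k$ edges of $G$ is $\lambda$-edge-connected.

\subsection{Technical lemmas}
\begin{lemma}\label{lem:danger}
Let $H$ be a $\lambda$-edge-connected multigraph, and let $b\notin K$ have a neighbor in $K$. Let $U_H(K,b)$ be the union of all sets $X$ with $b\in X$, $X\cap K=\emptyset$ and $d_H(X)\leq\lambda+1$. Then at most $2\lambda+2$ edges of $H$ join $K$ to $U_H(K,b)$.
\end{lemma}
\begin{proof}
Take a minimal family of such sets with the same union. If it has three members, then~(\ref{eq:three}) gives $3\lambda+3\geq4\lambda+2$, which is false for $\lambda\geq2$. So it has at most two.
\end{proof}

Put $t=3\lambda+3k+2$.

\begin{lemma}\label{lem:anchor-small}
For each vertex $z$ we can compute a thin family $\M_z$ that is complete if some minimum solution deletes an edge at $z$.
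\end{lemma}
\begin{proof}
Let $K$ be the class of $z$. Put $t$ edges at $z$ into $\M_z$ as single moves, or all of them if there are fewer. For each $z'\in Z$, also sample the trails from $z$ to $z'$ all of whose pairs meet $K$.

Let a minimum solution $S$ delete an edge at $z$. Follow its trail from $z$ along this edge, to the end or once around. Suppose that all pairs on the way meet $K$. By Lemma~\ref{lem:K} the trail is open, and the traversed segment has the same effect as its sampled copy. We replace it by the copy.

Otherwise consider the first pair that misses $K$. Let $b$ be its end at an even position, counting from $z$, and let $P$ be the segment from $z$ to $b$. Then $P$ ends with an added pair, and $\Delta_P\leq[z,b]$ by Lemma~\ref{lem:K}. So the multigraph $H$ obtained from $G\triangle(S\setminus P)$ by adding an edge $zb$ is $\lambda$-edge-connected.

If $d(z)\leq t$, then $S$ already contains a move. Otherwise consider the $t$ listed edges $zy$. Fewer than $\lambda+k$ of them have $y\in N[b]$, at most $2k$ have $y$ not new, and at most $2\lambda+2$ of the rest have $y\in U_H(\{z\},b)$. Take a remaining one and replace $P$ by $z,y,b$. Compared with $H$, only the sets separating $\{y,b\}$ from $z$ lose edges, and they lose two. Each had at least $\lambda+2$, so we get a minimum solution containing $zy$.
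\end{proof}

\begin{lemma}\label{lem:class}
For each class $K$ we can compute a thin family $\M_K$ that is complete if some minimum solution deletes an edge meeting $K$.
\end{lemma}
\begin{proof}
For each $z\in Z\cup\{\bot\}$, greedily collect up to $2t$ vertex-disjoint ordered edges $(u,v)$ that meet $K$ and have $u\notin N[z]$. Call this collection $F_z$, and let $W$ be the set of all ends of collected edges. The family $\M_K$ contains $\M_w$ for all $w\in Z\cup W$. For all $z,z'\in Z$ it also contains a sample of the trails from $z$ to $z'$ all of whose pairs meet $K$.

Let $R$ be a trail of a minimum solution $S$ with a deleted pair meeting $K$. By Lemma~\ref{lem:anchor-small} we may assume that $S$ deletes no edge at $Z\cup W$. If all pairs of $R$ meet $K$, then $R$ is open and we replace it by its sampled copy.

Otherwise $R$ has a segment $P$, from some $a$ to some $b$, with the following properties. It starts and ends with added pairs. It has a deleted pair, and all its deleted pairs meet $K$. Finally, $b\notin K$, and $a\in Z$ or $a\notin K$. Indeed, if some deleted pair of $R$ misses $K$, take a maximal run of deleted pairs meeting $K$, together with the added pairs next to them. If none does, then $R$ is open and some added pair misses $K$. We then go from a suitable end of $R$ up to and including that pair.

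By Lemma~\ref{lem:K}, $\Delta_P\leq[a,K]+[K,b]$. So $G\triangle(S\setminus P)$, with additional edges from $a$ and from $b$ to a vertex of $K$, is a $\lambda$-edge-connected multigraph $H$. Let $F=F_a$ if $a\in Z$, and $F=F_\bot$ otherwise. The first deleted pair of $P$ qualifies for $F$ and avoids $W$, so $|F|=2t$. We discard from $F$:
\begin{itemize}
\item the at most $2k$ edges with an end that is not new;
\item the fewer than $\lambda+k$ edges with an end adjacent to $b$, and the at most $2\lambda+2$ edges joining $K$ to $U_H(K,b)$;
\item if $a\notin K$, the corresponding edges for $a$.
\end{itemize}
Some edge $(u,v)$ remains, and we replace $P$ by $a,u,v,b$. Compared with $H$, a critical set loses edges only if it separates $K$ from $\{v,b\}$ or from $\{u,a\}$, and then it loses two. Such a set had at least $\lambda+2$. We obtain a minimum solution that deletes an edge at $W$, and Lemma~\ref{lem:anchor-small} applies.
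\end{proof}

To \emph{insert} an ordered edge $(u,v)$ into an edge $ab$ is to replace $ab,uv$ by $au,vb$.

\begin{lemma}\label{lem:insert}
Let $H$ be a $\lambda$-edge-connected multigraph, and let $ab$ be a loop or one of several parallel edges. Let $F$ be a set of vertex-disjoint ordered edges avoiding $a$ and $b$. All but at most $4\lambda+4$ members $(u,v)$ of $F$ satisfy one of the following:
\begin{itemize}
\item[i)] inserting $(u,v)$ into $ab$ preserves $\lambda$-edge-connectivity;
\item[ii)] inserting $(v,u)$ does, and $v\notin N_H(a)$ and $u\notin N_H(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
Inserting $(u,v)$ fails only if some $X$ with $d_H(X)\leq\lambda+1$ contains $a,u$ and avoids $v,b$. This is impossible if $a=b$. If $(v,u)$ also fails, because of a set $Y$, then~(\ref{eq:pos}) and the two edges $ab$ give $2\lambda+2\geq2\lambda+4$, a contradiction. When $(u,v)$ fails, we have $v\in U_H(\{a\},b)$ and $u\in U_H(\{b\},a)$. By Lemma~\ref{lem:danger}, at most $2\lambda+2$ failing members have $v\in N_H(a)$, and at most $2\lambda+2$ have $u\in N_H(b)$.
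\end{proof}

\subsection{Construction of the family}
Let $c=400k^3(\lambda+3k)$. The construction marks classes. An edge is \emph{unmarked} if neither of its ends is in a marked class.

\para{Step 1.} Mark the classes that meet $Z$.

\para{Step 2.} For $i=1,\ldots,kc$, apply Lemma~\ref{lem:hit} to the set of ends of unmarked edges, and choose an unmarked edge at each returned vertex. These edges form \emph{layer} $i$. Then mark the classes of their ends.

\para{Step 3.} For each $z,z'\in Z\cup\{\bot\}$, build a set $F_{z,z'}$ as follows. While $|F_{z,z'}|<c$ and there is an unmarked ordered edge $(u,v)$ with $u\notin N[z]$ and $v\notin N[z']$, add it and mark the classes of $u$ and $v$.

\para{Step 4.} Output the union $\M$ of the families $\M_K$ over all marked classes $K$, together with every pair inside $Z$ as a single move.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Only $k^{O(1)}$ classes are marked, so $\M$ is thin. Suppose that $S$ is a minimum solution and $\M$ is not complete. By Lemma~\ref{lem:class}, no minimum solution deletes an edge meeting a marked class, and none contains a pair inside $Z$. In particular, every trail of $S$ has a deleted pair, and $S$ has at most $k/2$ deleted pairs. We build a minimum solution that violates this conclusion.

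\para{Available edges.}
Let $Q$ be the set of ends of the edges from Steps~2 and~3. Then $|Q|\leq22k^2c$, and each class has at most $4k$ vertices in $Q$. At most $(\lambda+k)|Q|$ edges of $G[Q]$ join different classes, as one sees by cutting $Q$ repeatedly along critical sets. So $G[Q]$ has at most $(\lambda+3k)|Q|$ edges. Call a vertex of $Q$ \emph{popular} if it has more than $c/(4k)$ neighbors in $Q$. At most $176k^3(\lambda+3k)$ vertices are popular.

We shall choose at most $k/2$ edges from Steps~2 and~3, one at a time. An edge is \emph{available} if neither of its ends is popular, or equal or adjacent to an end of an edge chosen before. We only choose available edges. Hence, among $c$ vertex-disjoint edges from these steps, at most $176k^3(\lambda+3k)+c/4+k$ are unavailable, and more than $4\lambda+4$ are available.

\para{The relaxation.}
A \emph{scheme} is a multigraph built as follows. Subdivide some edges of $G$ once each, by vertices called \emph{pins}. Distribute the pins among the trails of $S$, giving each trail at most as many as it has deleted pairs. For an open trail with ends $z,z'$, add the edges of a walk from $z$ to $z'$ through its pins. If there are no pins, this is a single edge $zz'$, possibly a loop. For a closed trail, add a closed walk through its pins, if it has any. The scheme is \emph{feasible} if every two vertices of $V$ are joined in it by $\lambda$ edge-disjoint paths.

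Putting a pin on every deleted pair of $S$, in the order of the trails, gives a feasible scheme, because $G\triangle S$ arises from it by splitting off the pins. Say that an edge of layer $i$ has \emph{level} $i$, and that an edge still unmarked at the end has level $\infty$. Let $q$ be the least number for which some feasible scheme has $q$ pins, all on edges of level greater than $qc$. The scheme just described shows that $q$ exists and $q\leq k/2$. Take such a scheme. By the choice of $q$,
\begin{equation}\label{eq:min}
\text{no feasible scheme has $q-1$ pins, all of level greater than $(q-1)c$.}
\end{equation}

\para{Moving the pins.}
We move the pins one by one to available edges of the layers $(q-1)c+1,\ldots,qc$, keeping the scheme feasible. Let $s$ be a pin that has not yet moved. Let $uv$ be its edge and $w,w'$ its neighbors on the walk. Let $\Gamma$ be the current scheme with $sw,sw'$ replaced by $ww'$. Call a set of vertices of $\Gamma$ \emph{bad} if it contains $s$, splits $V$, and is left by fewer than $\lambda$ edges of $\Gamma$. By~(\ref{eq:min}) a bad set exists.

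The scheme is feasible, so every bad set avoids $w,w'$ and is left by at least $\lambda-2$ edges. Every bad set also contains $u$ and $v$. Otherwise, removing $s$ from it would give a set that splits $V$, avoids $s,w,w'$, and is left by fewer than $\lambda$ edges of the scheme.

Choose a bad set $X$ with $Y=X\cap V$ minimal. We claim that every bad set $X'$ contains $Y$. If not, then $X\setminus X'$ and $X'\setminus X$ both split $V$ and avoid $s,w,w'$. Each is then left by at least $\lambda$ edges of $\Gamma$, contradicting~(\ref{eq:pos}).

The set $Y$ is deficient, since $d(Y)\leq d_\Gamma(X)$. It contains $u$, and $uv$ was unmarked while the first $qc$ layers were built. So $Y$ meets an edge in each of our $c$ layers, and these edges are vertex-disjoint. Fewer than $\lambda$ of them leave $Y$ or have an end in $Y$ adjacent in $G$ to a vertex of $\{w,w'\}\cap V$. Choose an available edge $e$ among the others, and move $s$ to $e$.

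Compared with $\Gamma$, where the old pin is suppressed, no cut decreases. A cut given by a bad set has both ends of $e$ on one side and $w,w'$ on the other, so it gains two edges wherever the moved pin is placed. Thus the scheme stays feasible.

\para{Splitting off.}
A feasible scheme is 2-edge-connected, since each pin has two neighbors in $V$. Split off the pins one by one using Proposition~\ref{prop:mader}. The two halves of a subdivided edge are never paired. Otherwise the scheme without that pin would be feasible, against~(\ref{eq:min}). So each chosen edge is deleted, and each of its ends receives one edge of the walk.

We obtain a $\lambda$-edge-connected multigraph $H$ with degrees $\delta$, counting loops twice. The ends of different chosen edges are non-adjacent in $G$, and no end of a chosen edge is adjacent in $G$ to a vertex of $Z$ next to it on the walk. So all loops and parallel edges of $H$ are caused by the edges $zz'$ of the walks without pins.

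\para{Making the graph simple.}
Process these edges in turn. Keep $zz'$ if it is not a loop and has no parallel edge. Otherwise let $r\geq1$ be the number of deleted pairs of its trail. These pairs are unmarked. Hence $|F_{z,z'}|=c$ if $r=1$, and $|F_{z,\bot}|=|F_{\bot,z'}|=c$ in any case.

If $r=1$, use Lemma~\ref{lem:insert} to insert an available member of $F_{z,z'}$ into $zz'$, in one of the two orders. Both resulting edges are non-edges of $G$. If $r\geq2$, insert an available member of $F_{z,\bot}$ in the same way. The resulting edge at $z$ is a non-edge of $G$. If the other resulting edge $yz'$ has a parallel edge, insert an available member of $F_{\bot,z'}$ into it. Its ends are not adjacent to $y$, so the two edges this creates are non-edges of $G$.

We end with a simple $\lambda$-edge-connected graph with degrees $\delta$. It has no more deletions than $S$, and the number of additions minus the number of deletions is determined by $\delta$. So we have a minimum solution. It is nonempty, and it either deletes an edge meeting a marked class or consists of pairs inside $Z$. This is a contradiction.
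\end{proof}

\section{Branching for large edge-connectivity}\label{sec:large}
It remains to treat the case $\lambda\geq1000k$. We can no longer afford to discard $\lambda$ candidates, but every vertex now has many neighbors to choose from.

\begin{theorem}\label{thm:large}
If $\lambda$ is large, then in time $\rho^{O(k)}n^{O(1)}$ we can answer NO or compute a thin family of moves that is complete whenever a solution exists.
\end{theorem}

\subsection{Preliminaries}\label{sec:near}
For a nonempty $X\subsetneq V$, put $\ex(X)=d(X)-(\lambda-k)\geq0$. Critical sets have $\ex(X)<2k$. We call $X$ \emph{tight} if $\ex(X)\leq8k$. So all degrees and cuts are at least $0.999\lambda$, and tight cuts are at most $1.007\lambda$. The cuts within a constant factor of the minimum can be listed in polynomial time~\cite{NNI}, so we know all tight sets. By~(\ref{eq:sub}) and~(\ref{eq:pos}), both $\ex(X\cap Y)+\ex(X\cup Y)$ and $\ex(X\setminus Y)+\ex(Y\setminus X)$ are at most $\ex(X)+\ex(Y)$, whenever their terms are defined.

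\begin{lemma}\label{lem:tight}
\begin{itemize}
\item[i)] Let $X$ be tight with $|X|\geq2$. Then $|X|\geq0.999\lambda$, every vertex of $X$ has at least $0.49\lambda$ neighbors in $X$, and at most $10$ vertices of $X$ have more than $0.1\lambda$ neighbors outside $X$.
\item[ii)] No three tight sets have a common vertex and a private vertex each.
\item[iii)] If all members of a nonempty family of critical sets contain $p$ and avoid $q$, then their union and their intersection have $\ex<4k$.
\end{itemize}
\end{lemma}
\begin{proof}
For i), simplicity gives $d(X)\geq|X|(\lambda-k-|X|+1)$. This exceeds $\lambda+7k$ if $2\leq|X|\leq\lambda-k-1$. For $v\in X$, the inequality $\ex(X\setminus\{v\})\geq0$ shows that $v$ has at least $d(v)/2-4k$ neighbors in $X$. The last claim follows from $d(X)\leq1.007\lambda$.

For ii), three such sets would give $3(\lambda+7k)\geq4(\lambda-k)$ by~(\ref{eq:three}). For iii), by ii) the union is the union of two members. For the intersection, take complements.
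\end{proof}

Let $I(p,x\mid q)$ be the intersection of all critical sets that contain $p,x$ and avoid $q$, or $V$ if there are none. It is $V$ or tight. For every $y\in I(p,x\mid q)$,
\begin{equation}\label{eq:dom}
[y,q]-[p,y]\ \geq\ [x,q]-[p,x].
\end{equation}
Indeed, both sides vanish unless the set separates $p$ from $q$. In that case $y$ is on the side of $p$ whenever $x$ is.

A \emph{core} is a tight class with at least two vertices.

\begin{lemma}\label{lem:core}
Every critical set contains a core.
\end{lemma}
\begin{proof}
Let $Y$ be a minimal critical set. If no critical set splits $Y$, then $Y$ is a core. A critical set $X$ that splits $Y$ also splits $V\setminus Y$, by minimality. Call $X\cap Y$ a \emph{trace}. Traces have $\ex<4k$.

Two such sets $X,X'$ cannot cut $Y$ into four nonempty parts. Indeed, both split $V\setminus Y$, so some two vertices outside $Y$ are separated by both. After complementing $X'$ if necessary, one of these vertices lies in $X\setminus X'$ and the other in $X'\setminus X$. Four nonempty parts would then contradict Lemma~\ref{lem:tight}\,ii) for $Y,X,X'$.

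Since $|Y|\geq3$, there is a minimal trace $T$ with $|T|\geq2$, and then $|T|\geq0.999\lambda$. By the previous paragraph, a critical set that splits $T$, or its complement, has a trace properly inside $T$. This trace is a single vertex $v$. By Lemma~\ref{lem:tight}\,i), $v$ has at least $0.49\lambda$ neighbors outside $Y$, so there are at most two such vertices. Remove them from $T$ by subtracting the corresponding critical sets. What remains has $\ex<8k$, is an intersection of critical sets, and is split by none. It is a core.
\end{proof}

A core $C$ is \emph{special} if some $z\in Z\setminus C$ has more than $0.7\lambda$ neighbors in $C$. This $z$ is unique, and we call it the \emph{carrier} of $C$.

\begin{lemma}\label{lem:special}
Let $C$ be a special core with carrier $z$.
\begin{itemize}
\item[i)] At most $0.307\lambda$ edges join $C$ to $V\setminus(C\cup\{z\})$.
\item[ii)] No critical set other than $C$ and $V\setminus C$ splits $C\cup\{z\}$.
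\item[iii)] The vertex $z$ lies in no special core.
\end{itemize}
\end{lemma}
\begin{proof}
Claim i) is immediate. If a critical set $X\supsetneq C$ avoids $z$, then $d(X\setminus C)=d(X)+d(C)-2e(C,V\setminus X)<0.7\lambda$, which is impossible. This proves ii). If $z$ were in a special core $C'$, then more than $0.7\lambda-1$ edges would join $z$ to vertices outside $C'$ other than its carrier, contradicting i) for $C'$.
\end{proof}

\subsection{Technical lemmas}
\begin{lemma}\label{lem:anchor-large}
For each vertex $z$ we can compute a thin family $\M_z$ that is complete if some minimum solution deletes an edge at $z$.
\end{lemma}
\begin{proof}
Let $N_0$ consist of $\min\{d(z),2\lambda\}$ neighbors of $z$. Then $|N_0|\geq0.999\lambda$, and $|N_0\cap Y|\geq0.49\lambda$ for every tight $Y\ni z$ with $|Y|\geq2$. Consider those sets $(N_0\cap Y)\setminus N[w]$ that have at least $0.05\lambda$ elements, where $Y$ is tight or equal to $V$, and $w\in V\cup\{\bot\}$. There are polynomially many, and each is a constant fraction of $N_0$, even after removing $2k+11$ elements. So $2k+11$ rounds of the greedy hitting set algorithm give a set $R\subseteq N_0$ of size $O(k\log n)$ with at least $2k+11$ elements in each of them. Put the edges from $z$ to $R$ into $\M_z$ as single moves.

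Let $z=x_0,x_1,\ldots$ be an alternating trail whose first pair is deleted. For odd $i$, the \emph{step} $(x,w,x')=(x_i,x_{i+1},x_{i+2})$ has the value
\[-[z,x]+[x,w]-[w,x']+[z,x'].\]
The value is $2$ on a set separating $\{z,x\}$ from $\{w,x'\}$, and $-2$ on a set separating $\{x,w\}$ from $\{z,x'\}$. It is $0$ on all other sets. We call a critical set of the first kind a \emph{gain}, and one of the second kind a \emph{loss}. A step with no gain and no loss is \emph{neutral}. If all steps up to $x_i$ are neutral, the segment from $z$ to $x_i$ has effect $-[z,x_i]$.

For each $z'\in Z\cup\{z\}$, we add to $\M_z$ two kinds of trails from $z$ to $z'$ that start with a deleted pair and have only neutral steps. We sample those of odd length. For each signature of even length, let $A$ be the set of vertices that occur just before $z'$ on such a trail. Take a minimal $A'\subseteq A$ that meets $I(z,x\mid z')$ for all $x\in A$, and add one trail for each vertex of $A'$. By Lemma~\ref{lem:tight}\,ii), $|A'|\leq2$. So $\M_z$ is thin.

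Take a minimum solution that deletes an edge at $z$. Follow its trail from $z$ along this edge, to the end or once around, obtaining $x_0,\ldots,x_m$. Let $i\leq m$ be the largest odd index such that all steps up to $x_i$ are neutral. Make all these choices so as to maximize $i$.

If $i=m$ or $x_i=z$, replace the segment up to $x_i$ by its sampled copy, which has the same effect. If $i=m-1$, replace the segment up to $x_m$ by a listed copy whose penultimate vertex is in $I(z,x_i\mid x_m)$. By~(\ref{eq:dom}) the effect does not decrease. In the remaining case, $(x,w,x')=(x_i,x_{i+1},x_{i+2})$ is not neutral and $x\neq z$.

\para{Case 1.} \emph{The step has a gain $X$}, say with $z,x\in X$. The set $I=I(z,x\mid w)\subseteq X$ is tight. Choose a new $y\in R\cap I$ with at most $0.1\lambda$ neighbors outside $I$. The set $J=I(x',w\mid y)$ is tight and disjoint from $X$, and $x'$ has at least $0.49\lambda$ neighbors in it. One of them, $w'$, is new and not adjacent to $y$. Replace the segment up to $x'$ by $z,y,w',x'$. Two applications of~(\ref{eq:dom}) show that the effect does not decrease.

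\para{Case 2.} \emph{The step has no gain, and $x'\neq z$.} Let $U$ be the union of all critical sets that avoid $z,x'$ and contain $x$ or $w$. The step has a loss, so the union of those containing $x$ meets the union of those containing $w$. Hence $U$ is tight by Lemma~\ref{lem:tight}\,iii), and it contains $x,w$. Let
\[O=N_0\setminus(U\cup N[w]),\qquad O'=N(x')\setminus(U\cup N[x]).\]
Each $y\in N_0\setminus O$ gives an edge $zy$ or $wy$ leaving $U$. Each $y\in N(x')\setminus O'$ gives an edge $x'y$ or $xy$ leaving $U$. Only $zx$ and $wx'$ can be counted twice. So $1.007\lambda\geq1.998\lambda-|O|-|O'|-2$.

If $|O|\geq0.05\lambda$, take a new $y\in R\cap O$ and replace the segment up to $x'$ by $z,y,w,x'$. The step $(y,w,x')$ has no loss. So the new effect is at least $-[z,x']$, while the old effect was at most that. Otherwise $O'$ has a new vertex $w'$, and we replace $w$ by $w'$ in this step. The step $(x,w',x')$ has no loss, so we again have a minimum solution. By the maximality of $i$ this step has a gain, and Case~1 applies.

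\para{Case 3.} \emph{The step has no gain, and $x'=z$.} Let $X$ be a loss with $x,w\in X$. Put $I=I(z,x\mid w)$ and $I'=I(z,w\mid x)$, and let
\[O=(N_0\cap I)\setminus N[w],\qquad O'=(N_0\cap I')\setminus N[x].\]
If $|O|\geq0.05\lambda$, replace the segment up to $w$ by $z,y,w$ for a new $y\in R\cap O$. If $|O'|\geq0.05\lambda$, replace $x,w,z$ by $x,y,z$ for a new $y\in R\cap O'$. By~(\ref{eq:dom}), either change gives a minimum solution containing $zy$. So suppose that $|O|,|O'|<0.05\lambda$.

We claim that $|N_0\cap(I'\setminus I)|\leq0.11\lambda$. This is trivial if $I=V$. Otherwise each $y\in N_0\setminus O$ gives an edge $zy$ or $wy$ leaving $I$. Each $y\in N_0\cap(I'\setminus I)$ outside $O'$ gives a further edge $xy$, since $x\neq z$ and $xw$ is a non-edge. The claim follows from $d(I)\leq1.007\lambda$. Symmetrically, $|N_0\cap(I\setminus I')|\leq0.11\lambda$.

Let $Y=V\setminus X$ if $I\cup I'=V$, and $Y=I\cap I'$ otherwise. In both cases $Y$ is tight, contains $z$, avoids $x,w$, and lies in $I\cup I'$. Moreover, $|N_0\cap Y\cap I\cap I'|\geq(0.49-0.22)\lambda$. Count the edges from $z$ to $N_0\setminus Y$, from $w$ to $N_0\cap Y\cap I$, and from $x$ to $N_0\cap Y\cap I'$. We get
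\[d(Y)\geq|N_0|+0.27\lambda-|O|-|O'|>1.1\lambda,\]
a contradiction.
\end{proof}

Consider an alternating trail $z=v_0,u_1,v_1,\ldots,u_r,v_r,z'$ that starts and ends with added pairs. Call it \emph{harmless} if, for every $j$, no critical set separates $\{v_{j-1},u_j\}$ from $\{v_j,z'\}$. Its effect is
\[[z,z']+\sum_{j=1}^r\bigl([v_{j-1},u_j]-[u_j,v_j]+[v_j,z']-[v_{j-1},z']\bigr).\]
The $j$th term is negative only on a set separating $\{v_{j-1},u_j\}$ from $\{v_j,z'\}$. So a harmless trail has effect at least $[z,z']$.

\begin{lemma}\label{lem:harmless}
Let $P$ be a trail as above, of length at most $k$, with no deleted pair at $z'$. Let $F$ be a set of at most $10k$ vertices that includes those of $P$. There is a harmless trail from $z$ to $z'$, not longer than $P$, each of whose pairs belongs to $P$ or has an end outside $F$.
\end{lemma}
\begin{proof}
Let $j$ be the first index that violates the condition, and write $(a,u,v)=(v_{j-1},u_j,v_j)$. The sets $X_1=I(a,u\mid z')$ and $X_2=I(v,z'\mid a)$ are tight and disjoint. Both have at least two vertices, since $a\neq u$ and $v\neq z'$. Let
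\[O_1=(N(u)\cap X_1)\setminus N[z'],\qquad O_2=(N(v)\cap X_2)\setminus N[a].\]
Each $y\in N(u)\setminus O_1$ gives an edge $uy$ or $z'y$ leaving $X_1$. Each $y\in(N(v)\cap X_2)\setminus O_2$ gives an edge $ay$ leaving $X_1$. Only $az'$ can be counted twice. So $|O_1|+|O_2|\geq0.48\lambda$, and $O_1\cup O_2$ has a vertex $y\notin F$ that we have not used before.

If $y\in O_1$, replace the segment from $u$ onwards by $u,y,z'$. The trail is now harmless. If $y\in O_2$, replace $u$ by $y$. This repairs the index $j$ and affects no other, and we repeat.
\end{proof}

\begin{lemma}\label{lem:special-moves}
For each special core $C$ we can compute a thin family $\M_C$ that is complete if some minimum solution deletes an edge with both ends in $C$.
\end{lemma}
\begin{proof}
Let $K$ consist of $C$ and its carrier. By Lemma~\ref{lem:special}\,i), there is a set $W$ of $2k+1$ vertices of $C$ with no neighbor outside $K$. Put $\M_w$ into $\M_C$ for all $w\in Z\cup W$.

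We also sample trails all of whose pairs meet $K$. We do this separately for each first vertex in $Z$, each pattern of positions lying in $C$, and each condition on the last vertex: that it is a given vertex of $Z$, or that it lies in $C$. Trails that agree in these data and in signature have equal effects. On $C$ and its complement this follows from the pattern. On the other critical sets it follows from Lemmas~\ref{lem:K} and~\ref{lem:special}\,ii).

Let a trail $R$ of a minimum solution delete an edge $uv$ inside $C$. We may assume that the solution deletes no edge at $Z$. Then a deleted pair meets $K$ only if it meets $C$. If $R$ is closed, Lemma~\ref{lem:K} gives a deleted pair of $R$ that misses $K$. If $R$ is open and all its pairs meet $K$, we replace it by its sampled copy.

So we can orient $R$, and name $u$ and $v$, such that $u$ precedes $v$ and a later pair misses $K$. Let $b$ be the end of the first such pair that is an even number of pairs after $u$. The segment from $u$ to $b$ ends with an added pair and has effect at most $[C,b]$. Now go backwards from $u$.

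Suppose first that we meet a pair missing $K$. Let $a$ be the end of the first such pair that is an odd number of pairs before $u$. The segments from $a$ to $u$ and from $u$ to $b$ share no pair, because a closed $R$ has a deleted pair missing $K$. Together they have effect at most $[a,C]+[C,b]$. Choose a new $u'\in W$. It has at least $0.49\lambda$ neighbors in $C$, while $b$ has at most $0.307\lambda$. So there is a new $v'\in(N(u')\cap C)\setminus N[b]$. Replace the segment from $a$ to $b$ by $a,u',v',b$, and apply Lemma~\ref{lem:anchor-large} to $u'$.

Otherwise we reach the start of $R$. Replace the segment from the start to $u$ by its sampled copy, which ends at some $u'\in C$. Replace the segment from $u$ to $b$ by $u',v',b$, where $v'$ is chosen as before and also avoids the copy. The degrees are preserved and the effect does not decrease.
\end{proof}

\subsection{Construction of the family}
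\noindent{\bf Step 1.} Apply Lemma~\ref{lem:hit} to a set with one vertex from each core. Call the cores of the returned vertices \emph{canonical}. By Lemma~\ref{lem:core}, every critical deficient set contains a canonical core.

\para{Step 2.} For each canonical core $C$ and each $z\in Z\cup\{\bot\}$ with at most $0.7\lambda$ neighbors in $C$, choose a vertex of $C\setminus(Z\cup N[z])$ with at most $0.1\lambda$ neighbors outside $C$. It exists by Lemma~\ref{lem:tight}\,i). Let $W$ be the set of chosen vertices.

\para{Step 3.} Cores are disjoint, so answer NO if more than $2k$ of them are deficient. Otherwise output the union $\M$ of the families $\M_w$ for $w\in Z\cup W$, the families $\M_C$ for the deficient special cores $C$, and samples of the harmless trails from $z$ to $z'$ for all $z,z'\in Z$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The family $\M$ is thin. Suppose that $S$ is a minimum solution and $\M$ is not complete. Then no minimum solution deletes an edge at $Z\cup W$ or inside a deficient special core. In particular, the vertices of $W$ are new.

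\para{The relaxation.}
A \emph{plan} assigns to each trail of $S$ a sequence of vertices outside the special cores, called \emph{points}. A trail gets at most as many points as it has deleted pairs. The multigraph $H$ of the plan is $G$ together with the edges of one walk for each trail. For an open trail with ends $z,z'$, the walk goes from $z$ through the points to $z'$. For a closed trail, it is the closed walk through the points.

We show that a plan with a safe $H$ exists. Let $\pi(u)$ be the carrier if $u$ is in a special core, and let $\pi(u)=u$ otherwise. For each deleted pair $uv$, in the order of its trail, take the point $\pi(u)$. By Lemma~\ref{lem:special}\,iii) this is a plan.

Let $X$ be critical. If $d(X)\geq\lambda$, then $d_H(X)\geq\lambda$. Otherwise each point $p=\pi(u)$ is on the same side of $X$ as $u$ or as $v$. This follows from Lemma~\ref{lem:special}\,ii), since no deleted pair lies inside a deficient special core. Thus $[u,v]_X=[u,p]_X+[p,v]_X$. By the triangle inequality, each walk crosses $X$ at least as often as the effect of its trail on $X$. So $d_H(X)\geq d_{G\triangle S}(X)\geq\lambda$.

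Among the plans with a safe $H$, take one with the fewest points.

\para{Moving the points.}
We process each point $p$ once. Let $w,w'$ be its neighbors on the walk, and let $H'$ be $H$ with $wp,pw'$ replaced by $ww'$. Call a critical set $X\ni p$ \emph{bad} if $d_{H'}(X)<\lambda$. By minimality a bad set exists. Every bad set avoids $w,w'$, has $d_{H'}(X)\geq\lambda-2$, and is deficient.

For bad sets $X,X'$, one of $X\setminus X'$ and $X'\setminus X$ has at most one vertex. Otherwise both would be left by at least $\lambda$ edges of $H$, and hence of $H'$, contradicting~(\ref{eq:pos}). So the collections of cores contained in the bad sets form a chain under inclusion. Therefore some canonical core $C$ lies in all bad sets. If $C$ is special, then no bad set equals $C$, since $p\notin C$. By Lemma~\ref{lem:special}\,ii), all bad sets then contain its carrier.

Move $p$ to $\pi(y)$ for some $y\in C$, and give it the \emph{label} $C$. Every bad set regains two edges, so $H$ stays safe. If $w$ or $w'$ is an end of the walk, then it is neither in $C$ nor the carrier of $C$. So it has at most $0.7\lambda$ neighbors in $C$.

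When all points have been processed, consecutive points have different labels, since otherwise one of them could be dropped. Now move each point with a special label $C$ from the carrier into $C$. This affects no critical set other than $C$ and its complement. It only increases $d_H(C)$, because both neighbors of the point on the walk are outside $C$. Now each point lies in its label, and $H$ is safe.

\para{Returning to a simple graph.}
One point at a time, we replace a point with label $C$ by a deleted edge $uv$ inside $C$. We require that $u$ and $v$ are new, have not been used before, and have at most $0.1\lambda$ neighbors outside $C$. We also require that $u$ is not adjacent to its predecessor on the walk, nor $v$ to its successor, if these are already fixed.

A fixed predecessor or successor is an end of the walk or a vertex chosen in another core. In both cases it lies outside $C$ and has at most $0.7\lambda$ neighbors in $C$. We have $|C|\geq0.999\lambda$, and a chosen $u$ has at least $0.899\lambda$ neighbors in $C$. So $u$ and $v$ exist by Lemma~\ref{lem:tight}\,i). For the first point that we treat, we take $u\in W$, which Step~2 makes possible. No critical set splits a core, so each resulting trail has the same effect as its walk.

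Finally, replace each open walk without points by a harmless trail, using Lemma~\ref{lem:harmless} on the corresponding trail of $S$. We let $F$ contain all vertices of $S$ and all vertices used so far. The effect is at least that of the edge $zz'$. The resulting set $S^*$ of pairs produces a safe simple graph with degrees $\delta$, and it has no more deletions than $S$. So $S^*$ is a minimum solution.

If the plan has a point, then $S^*$ deletes an edge at $W$, a contradiction. Otherwise $S^*$ consists of harmless trails, and there is at least one because the empty set is not a solution. Replace one of them by its sampled copy. The copy also has effect at least $[z,z']$, so we get a minimum solution that contains a move of $\M$. This is again a contradiction.
\end{proof}

\section{Conclusions}
We have shown that \prob{} is FPT in the number of edits, with no restriction on the connectivity or on the degrees. A factor $\log k$ in the exponent separates our running time from the lower bound. Can the single-exponential bound known for $\lambda=1$ be reached for all $\lambda$? We also do not know whether there is a kernel polynomial in $k$ for $\lambda\geq2$. Our proofs depend on splitting off and on the symmetry of undirected edge cuts, so they leave open the analogous problems for vertex-connectivity and for directed graphs.

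\end{document}
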